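\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}

\title{\bf\Large A short proof of false discovery control\\ for multiple tests of cross-covariance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang, Jiang and Qiao (2024) test all cross-covariance functions of $p$ random curves simultaneously. Their main theorem asserts that the false discovery rate and proportion are controlled asymptotically when $p$ grows polynomially with the sample size, even if the curves are contaminated by errors. We give a short, elementary proof that covers every polynomial growth rate. It rests on a multiplicative form of Lindeberg's replacement argument and on the log-convexity of the $\chi^2_1$ tail, and needs no truncation or quoted Gaussian approximation theorem. The original proof uses two hypotheses that are missing from the printed statement: a lower bound on the leading eigenvalues, and bivariate normal tails for pairs of normal scores. We assume both, and show by counterexamples that the theorem is false if either is omitted. The same proof gives false discovery control under a condition on canonical correlations, with no assumption of joint normality.
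\end{abstract}

\section{Introduction}

In brain connectivity studies each subject contributes one signal per brain region, and two regions are linked if their signals are correlated. Formally, one has i.i.d.\ vectors of curves $(X_{i1},\dots,X_{ip})$, $i=1,\dots,n$, on a compact interval $\cU$, with cross-covariance functions $\Sigma_{jk}$. Recovering the network amounts to testing the $Q=p(p-1)/2$ hypotheses
\[
H_{0,jk}:\ \Sigma_{jk}=0,\qquad 1\le j<k\le p.
\]
Often only reconstructions $\widehat X_{ij}=X_{ij}+e_{ij}$ are available. Fang, Jiang and Qiao (2024), henceforth FJQ, calibrate Hilbert--Schmidt statistics by estimated chi-square mixtures and apply a variant of the Benjamini--Hochberg (1995) rule. Their main result is false discovery control for this procedure. It appears as their Theorem~2 when $e_{ij}=0$ and as their Theorem~4 in general.

Their proof, the only one we know of, cuts each Karhunen--Lo\`eve expansion at $K$ terms, truncates the scores, and applies the $K$-dimensional Gaussian approximation of Zaitsev (1987). Here $K$ is a power of $p$. The resulting bound is informative only if $K^3=o(n^{1/2})$, which restricts the growth exponent of $p$. Two further quoted inequalities then handle strongly and weakly correlated pairs of statistics.

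This paper makes three contributions.
\begin{itemize}
\item We prove the fully observed and contaminated cases together, by an argument that stays in the Hilbert space. We smooth the tail indicator into a function whose derivatives are bounded by multiples of the function itself. Replacing one summand by a Gaussian one then changes the expectation by a \emph{factor} close to one, which gives the relative accuracy that multiple testing needs. Log-convexity of the $\chi_1^2$ tail supplies both the anti-concentration bound and a single joint tail bound for all pairs.
\item We correct the statement. As printed, both of its conclusions can fail. We add the two hypotheses on which the original proof relies and show that neither can be removed.
\item We obtain a version whose dependence condition involves only second moments of products of the curves.
\end{itemize}

Our argument draws on earlier work in multiple testing and normal approximation. The reduction to a variance bound for the number of false rejections follows Liu (2013), as do Cai and Liu (2016) and FJQ; see also Chang et al.\ (2023). Geometric grids of levels are standard, and are used for a related purpose by Shang and Guo (2026). The replacement method is due to Lindeberg (1922). Bentkus (1987) and Kuchibhotla et al.\ (2021) obtain relative errors for tails of norms in ranges wider than we need, and Eichelsbacher and L\"owe (2017) apply replacement to quotients of exponential moments. The consequence of log-convexity that we use for anti-concentration is the ``new worse than used'' property of reliability theory (Barlow and Proschan, 1975).

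Section~\ref{sec:main} describes the procedure and states the theorems, Section~\ref{sec:nec} states the counterexamples, and Section~\ref{sec:disc} concludes. Proofs are in the Supplementary Material.

We use the following notation. The norm of any Hilbert space is $\|\cdot\|$, with the Hilbert--Schmidt norm for kernels and operators, so that $\|f\otimes g\|=\|f\|\|g\|$. The indicator function is $I(\cdot)$, the standard normal distribution function is $\Phi$, and $\bar\Phi=1-\Phi$. The variables $g,g_0,g_1,\dots$ are independent standard normals, independent of the data. We write $a\lesssim a'$ if $a\le Ca'$ for a constant $C$, and $a\asymp a'$ if also $a'\lesssim a$. Unless stated otherwise, limits are taken as $n,p\to\infty$. The law of the data may change with $n$, and constants depend neither on $n,p$ nor on the indices.

\section{False discovery control}\label{sec:main}

\subsection{The multiple testing procedure}

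Index the hypotheses by $q=(j,k)$. Let $\cH_0$ be the set of true ones and $Q_0=|\cH_0|$. Put $Z_{ij}=X_{ij}-\E X_{ij}\in L_2(\cU)$ and $z_{iq}=Z_{ij}\otimes Z_{ik}$. Let $\Gamma_q$ be the covariance operator of $z_{1q}$, with eigenvalues $\lambda_{q1}\ge\lambda_{q2}\ge\cdots$.

Write $\widehat\Sigma_q$, $\widetilde\Sigma_q$, $\widehat\Sigma^{Xe}_{jk}$ and $\widehat\Sigma^{ee}_{jk}$ for the sample cross-covariances, with divisor $n-1$, of $(X_{ij},X_{ik})$, $(\widehat X_{ij},\widehat X_{ik})$, $(X_{ij},e_{ik})$ and $(e_{ij},e_{ik})$, respectively. With bars denoting sample means, let $\hat\lambda_{q1}\ge\hat\lambda_{q2}\ge\cdots$ be the eigenvalues of
\[
\widehat\Gamma_q=\frac1n\sum_{i=1}^n\hat z_{iq}\otimes\hat z_{iq},\qquad
\hat z_{iq}=(X_{ij}-\bar X_j)\otimes(X_{ik}-\bar X_k)-\widehat\Sigma_q .
\]
This is the definition in FJQ. Our results also hold if $\widehat\Gamma_q$ is computed from the $\widehat X_{ij}$. The statistics and p-values are
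\[
T_q=n\|\widetilde\Sigma_q\|^2,\qquad
\pv_q=\P\Big(\sum_r\hat\lambda_{qr}g_r^2\ge T_q\ \Big|\ \text{data}\Big).
\]

Let $R(x)=\sum_qI(\pv_q\le x)$ and $R_0(x)=\sum_{q\in\cH_0}I(\pv_q\le x)$. Define
\[
x_*=\bar\Phi\{(2\log Q-2\log\log Q)^{1/2}\}\asymp\frac{(\log Q)^{1/2}}{Q},\qquad
x_0=\bar\Phi\{(2\log Q)^{1/2}\}\asymp\frac1{Q(\log Q)^{1/2}} .
\]
At level $\alpha\in(0,1)$, the procedure rejects the hypotheses with $\pv_q\le\hat x$, where
\begin{equation}\label{eq:xhat}
\hat x=\sup\big\{x\in[x_*,1/2]:\ Qx\le\alpha\max(R(x),1)\big\},
\end{equation}
and $\hat x=x_0$ if the set is empty. This is Algorithm~1 of FJQ written in the variable $x=\bar\Phi(t)$. Its false discovery proportion and rate are $\FDP=R_0(\hat x)/\max(R(\hat x),1)$ and $\FDR=\E(\FDP)$.

\subsection{Theoretical properties}

We assume the following for some constants $C_0,a>0$ and $\eta>1$.

\begin{condition}\label{c:subg}
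For all $j$ and $f\in L_2(\cU)$, we have $\E\|Z_{1j}\|^2\le C_0$ and $\E\exp\langle f,Z_{1j}\rangle\le\exp(C_0\E\langle f,Z_{1j}\rangle^2)$.
\end{condition}

\begin{condition}\label{c:eig}
For all $q\in\cH_0$: {\rm(i)} $\lambda_{qr}\le C_0r^{-\eta}$ for $r\ge1$; {\rm(ii)} $\lambda_{q1}\ge1/C_0$.
\end{condition}

\begin{condition}\label{c:err}
$\max_{j,k}\big(\|\widehat\Sigma_{jk}^{Xe}\|+\|\widehat\Sigma_{jk}^{ee}\|\big)=O_{\rm p}(n^{-1/2-a})$.
\end{condition}

The last condition concerns dependence coefficients $\rho_{qq'}\ge0$, defined for distinct $q,q'\in\cH_0$ and specified in each theorem.

\begin{condition}\label{c:dep}
There are constants $c\in(0,1)$, $\gamma>0$ and $0<\nu<(1-c)/(1+c)$ such that all $\rho_{qq'}\le c$ and
\[
D:=\max_q\big|\{q'\ne q:\rho_{qq'}\ge(\log Q)^{-2-\gamma}\}\big|=o(p^{2\nu}).
\]
\end{condition}

FJQ measure dependence through the normal scores $\zeta_q=\Phi^{-1}\{F_q(T_q)\}$, where $F_q$ is the distribution function of $T_q$. Like them, we take each $\zeta_q$ to be standard normal, that is, $F_q$ to be continuous.

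\begin{theorem}\label{thm:main}
Let $p\lesssim n^\kappa$ for an arbitrary constant $\kappa>0$, and let Conditions {\rm\ref{c:subg}--\ref{c:dep}} hold with $\rho_{qq'}=|\Corr(\zeta_q,\zeta_{q'})|$. Assume that $(\zeta_q,\zeta_{q'})$ is bivariate normal for distinct $q,q'\in\cH_0$, or merely that
\begin{equation}\label{eq:joint}
\P\{\bar\Phi(\zeta_q)\le y,\ \bar\Phi(\zeta_{q'})\le y\}\le\{1+C\rho_{qq'}+o(1/\log Q)\}\,y^{2/(1+\rho_{qq'})}
\end{equation}
uniformly over such pairs and $y\in[1/Q,1]$. Then, for every $\varkappa>0$,
\begin{equation}\label{eq:concl}
\P(\FDP\le\alpha Q_0/Q+\varkappa)\to1\qquad\text{and}\qquad\limsup\,(\FDR-\alpha Q_0/Q)\le0 .
\end{equation}
\end{theorem}

\begin{remark}\rm
Conditions \ref{c:subg}, \ref{c:eig}(i), \ref{c:err} and \ref{c:dep} follow from the hypotheses of FJQ's Theorems 2 and 4, with their constants taken uniform in the indices, as in their proof. The additions are Condition~\ref{c:eig}(ii) and \eqref{eq:joint}. Section~A.2 of their supplement needs the first when it turns additive errors in $T_q$ into relative errors in tail probabilities. It treats $(\zeta_q,\zeta_{q'})$ as bivariate normal, which implies the second, when it applies Berman's (1962) lemma to this pair. On the other hand, we do not need their pointwise moment bounds, distinct eigenvalues, or any dependence condition on the false hypotheses.
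\end{remark}

Exact joint normality of the scores is an idealization, and their correlations are hard to compute. The next result avoids the scores altogether.

\begin{theorem}\label{thm:can}
Let $p\lesssim n^\kappa$ for an arbitrary constant $\kappa>0$, and let Conditions {\rm\ref{c:subg}--\ref{c:dep}} hold for the canonical correlations
\[
\rho_{qq'}=\sup_{f,f'}\Corr\big(\langle f,z_{1q}\rangle,\langle f',z_{1q'}\rangle\big),
\]
where the supremum is over projections with positive variance. Then \eqref{eq:concl} holds.
\end{theorem}

For example, if the $p$ curves are independent, then all these canonical correlations vanish. If the curves form independent blocks of size at most $m$, then $D\le m^2$.

\section{Necessity of the added hypotheses}\label{sec:nec}

The \emph{printed hypotheses} of FJQ consist of $p\lesssim n^\kappa$, Conditions \ref{c:subg}, \ref{c:eig}(i) and \ref{c:err}, Condition~\ref{c:dep} for $|\Corr(\zeta_q,\zeta_{q'})|$ over all pairs of hypotheses, distinct positive eigenvalues for each null $\Gamma_q$, and boundedness of $\E Z_{1j}^2(u)$, $\E\|Z_{1j}\|^4$ and $\E\{Z_{1j}^2(u)Z_{1k}^2(u')\}$.

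\begin{proposition}\label{prop}
Let $\alpha\in(0,1)$. There are two sequences of models, both with $e_{ij}=0$ and $Q_0=Q$, that satisfy the printed hypotheses and have the following properties.
\begin{itemize}
\item[\rm(i)] In the first, $\lambda_{q1}=1$ for all $q$, but $\liminf\P(\FDP=1)>0$.
\item[\rm(ii)] In the second, \eqref{eq:joint} holds, but $\FDR\to1$.
\end{itemize}
\end{proposition}

In the first example, groups of statistics share their leading principal component. This component contributes little to their correlation but governs their tails, so a whole group is rejected at once. In the second, one covariance vanishes only because of an event too rare to appear in the sample.

\section{Discussion}\label{sec:disc}

Eigenvalue decay enters our proof only through the estimation of the $\lambda_{qr}$. The Gaussian approximation is dimension-free, which is why $\kappa$ is unrestricted. We have not revisited FJQ's verification of Condition~\ref{c:err} in their applications.

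One question remains open. Proposition~\ref{prop}(i) refutes control of the FDP without \eqref{eq:joint}, but we do not know whether the FDR bound alone holds when only Condition~\ref{c:eig}(ii) is added to the printed hypotheses. Under unrestricted Gaussian dependence the Benjamini--Hochberg rule can exceed its nominal FDR (Dobriban, 2026; Lei, 2026).

\appendix
\bigskip
\begin{center}{\bf\large Supplementary material}\end{center}

Section~\ref{sec:A} proves the theorems and the proposition, and Section~\ref{sec:B} proves the lemmas. The complete proof of Theorem~\ref{thm:main} consists of Sections \ref{sec:A1} and~\ref{sec:B}.

\section{Proofs of main theoretical results}\label{sec:A}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:A1}

All indices $q$ below lie in $\cH_0$, so $\E z_{1q}=0$. Let $(G_q)$ be centered and jointly Gaussian with the same covariance as $(z_{1q})$. Put
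\[
S_q=n^{-1/2}\sum_{i=1}^nz_{iq},\qquad L_q(t)=\P(\|G_q\|\ge t),\qquad\delta=n^{-b},
\]
where $b\in(0,1/14]$ is a small constant depending only on $a$ and $\eta$. Since $\|G_q\|^2$ has the law of $\sum_r\lambda_{qr}g_r^2$, the function $L_q$ is continuous. We write
\[
A\preceq B\quad\text{if}\quad A\le\{1+o(1/\log Q)\}B+o(Q^{-3}),
\]
with deterministic $o$-terms that are uniform in all indices and thresholds. This relation is transitive. Because $Q\lesssim n^{2\kappa}$, it absorbs relative errors $O(\delta^{1/4})$ and additive errors $O(e^{-1/(C\delta)})$. We use four lemmas, proved in Section~\ref{sec:B}.

\begin{lemma}\label{l:pair}
If $(\zeta,\zeta')$ is standard bivariate normal with absolute correlation $\rho<1$, then for all real $t$,
\[
\P(\zeta\ge t,\zeta'\ge t)\le\{(1+\rho)/(1-\rho)\}^{1/2}\,\bar\Phi(t)^{2/(1+\rho)} .
\]
\end{lemma}

\begin{lemma}\label{l:shift}
$L_q(t-\delta)\preceq L_q(t)$ for all real $t$.
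\end{lemma}

\begin{lemma}\label{l:lind}
For any set $J$ of one or two indices and any real $t_q$,
\[
\P(\|S_q\|\ge t_q\text{ for all }q\in J)\preceq\P(\|G_q\|\ge t_q-3\delta\text{ for all }q\in J).
\]
The same holds with $S$ and $G$ interchanged.
\end{lemma}

\begin{lemma}\label{l:est}
There is an event $\cE$ with $\P(\cE)\to1$ on which, for all $q$,
\[
\big|T_q^{1/2}-\|S_q\|\big|\le\delta\qquad\text{and}\qquad L_q(T_q^{1/2})\preceq\pv_q .
\]
\end{lemma}

By Lemma~\ref{l:pair}, bivariate normality implies \eqref{eq:joint}, so we assume only \eqref{eq:joint}. Fix $\epsilon\in(0,1/4)$ and let $n$ be large. Constants may depend on $\epsilon$.

\medskip\noindent\textbf{Step 1: one hypothesis.}
For $x\in[Q^{-2},1/2]$, choose $t_q>0$ with $L_q(t_q)=(1+\epsilon)x$, and let $\cA_q=\{T_q\ge t_q^2\}$. Lemmas \ref{l:shift}--\ref{l:est} give
\begin{equation}\label{eq:one}
\cE\cap\{\pv_q\le x\}\subset\cA_q,\qquad
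\P(\cA_q\cap\cE)\le\P(\|S_q\|\ge t_q-\delta)\le(1+2\epsilon)x .
\end{equation}

\medskip\noindent\textbf{Step 2: one level.}
Let $x\in[1/Q,1/2]$ and $y=(1+4\epsilon)x$. The event $\cB_q=\{\bar\Phi(\zeta_q)\le y\}$ has probability $y$. By \eqref{eq:joint}, $\P(\cB_q\cap\cB_{q'})\lesssim y^{2/(1+c)}$ for every pair $q\ne q'$. If $\rho_{qq'}<(\log Q)^{-2-\gamma}$, then $y^{2/(1+\rho_{qq'})}\le y^2Q^{2\rho_{qq'}}$ shows that $\P(\cB_q\cap\cB_{q'})\le(1+\tau)y^2$, where $0\le\tau=o(1/\log Q)$. Hence, for any $J\subset\cH_0$, the count $N_J=\sum_{q\in J}I(\cB_q)$ satisfies
\begin{equation}\label{eq:var}
\Var(N_J)\lesssim x^2\big\{|J|\,Qv(x)+\tau|J|^2\big\},\qquad v(x):=\frac{x^{-1}+Dx^{-2c/(1+c)}}{Q}.
\end{equation}

Both $\cA_q$ and $\cB_q$ state that $T_q$ lies in an upper half-line, so one contains the other. Take $J=\{q:\cB_q\subset\cA_q\}$, a deterministic set. By \eqref{eq:one} and the Cauchy--Schwarz inequality,
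\[
(1+2\epsilon)x|J|\ \ge\ \E\{N_JI(\cE)\}\ \ge\ \P(\cE)\,y|J|-\Var(N_J)^{1/2}.
\]
Since $\P(\cE)y\ge(1+3\epsilon)x$, we get $(\epsilon x|J|)^2\le\Var(N_J)$, and \eqref{eq:var} yields $|J|\lesssim Qv(x)$. On $\cE$,
\[
R_0(x)\le N_{\cH_0}+\sum_{q\in J}I(\cA_q\cap\cE).
\]
The first term has mean at most $(Q_0+4\epsilon Q)x$, and the second has mean at most $2x|J|$. Apply Chebyshev's inequality to the first and Markov's inequality to the second, each with deviation $\epsilon Qx$. This gives
\begin{equation}\label{eq:level}
\P\big\{\cE,\ R_0(x)>(Q_0+6\epsilon Q)x\big\}\lesssim v(x)+\tau .
\end{equation}

\medskip\noindent\textbf{Step 3: all levels.}
Sum \eqref{eq:level} over the $O(\log Q)$ points $(1+\epsilon)^{-l}/2$, $l=0,1,\dots$, that lie in $[x_*,1/2]$. Both terms of $v$ give geometric series, so the sum is at most a constant times
\[
v(x_*)+\tau\log Q\ \lesssim\ (\log Q)^{-1/2}+Q^{\nu-(1-c)/(1+c)}+\tau\log Q\ \to\ 0 .
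\]
Every $x\in[x_*,1/2]$ has a grid point in $[x,(1+\epsilon)x]$, and $R_0$ is nondecreasing. Thus, with probability tending to one,
\begin{equation}\label{eq:all}
R_0(x)\le(Q_0+9\epsilon Q)x\quad\text{for all }x\in[x_*,1/2].
\end{equation}
Also $\P\{\cE,R_0(x_0)\ge1\}\le2Qx_0\to0$ by \eqref{eq:one}.

Suppose that \eqref{eq:all} holds and $R_0(x_0)=0$. If the set in \eqref{eq:xhat} is empty, then $\FDP=0$. Otherwise it contains its supremum, because $R$ is nondecreasing, and
\[
\FDP\le\frac{\alpha R_0(\hat x)}{Q\hat x}\le\frac{\alpha Q_0}{Q}+9\epsilon .
\]
As $\epsilon$ is arbitrary, the first assertion of \eqref{eq:concl} follows. The second follows from it because $\FDP\le1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:can}}

We use Gaussian hypercontractivity (Nelson, 1973; Janson, 1997, Chapter~5). It states that if $G,G'$ are jointly Gaussian with canonical correlation at most $\rho\in(0,1)$, then the $L_{1+1/\rho}$ norm of $\E\{f(G')\mid G\}$ is at most the $L_{1+\rho}$ norm of $f(G')$. By H\"older's inequality,
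\begin{equation}\label{eq:nelson}
\P(G\in A,\,G'\in A')\le\{\P(G\in A)\P(G'\in A')\}^{1/(1+\rho)} .
\end{equation}
For $\rho=0$ this holds by independence.

Only Step~2 above involved the scores. In that step, now take $\cB_q=\{\|S_q\|\ge s_q\}$, where $L_q(s_q)=y$. Lemmas \ref{l:shift} and \ref{l:lind}, together with \eqref{eq:nelson}, give
\[
y\preceq\P(\cB_q)\preceq y,\qquad\P(\cB_q\cap\cB_{q'})\preceq y^{2/(1+\rho_{qq'})} .
\]
So \eqref{eq:var} still holds, and $\E N_{\cH_0}\le(Q_0+5\epsilon Q)x$. On $\cE$, Lemmas \ref{l:shift} and \ref{l:est} give $L_q(\|S_q\|)\preceq\pv_q$, whence $R_0(x)\le N_{\cH_0}$. Chebyshev's inequality yields \eqref{eq:level}, and Step~3 is unchanged. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop}}

Let $\phi_0,\phi_1,\dots$ be the cosine basis of $L_2[0,1]$. Suppressing the subject index, set
\[
X_j=\xi_j\phi_0+\sum_{m\ge1}\omega_{jm}^{1/2}g_{jm}\phi_m,\qquad0<\omega_{jm}\le2^{1-m}.
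\]
The $g_{jm}$ are i.i.d.\ standard normal and independent of the $\xi_j$. The $\xi_j$ will be symmetric, uncorrelated and uniformly sub-Gaussian, with variances bounded away from zero. Then every hypothesis is true, and Condition~\ref{c:subg} and the printed moment bounds hold.

Consider the coordinates of all the $z_{1q}$ in the basis $\phi_m\otimes\phi_{m'}$. Any two are uncorrelated, unless both are of the form $\xi_j\xi_k$. In particular, the eigenvalues of $\Gamma_q$ are the variances of the coordinates of $z_{1q}$. Their square roots have bounded sum, so $\lambda_{qr}\lesssim r^{-2}$. They are almost surely distinct if the $\omega_{jm}$ are drawn independently and uniformly from their permitted intervals, and we fix such a draw. Each $F_q$ is continuous, since $T_q$ is a nonconstant quadratic in one Gaussian variable given all the other variables.

In both examples we first let $n\to\infty$ with $p$ fixed, and then choose $n=n(p)\ge p$ large enough. We use the following fact. If pairs of variables converge in law and all marginals, including the limiting ones, are continuous, then their normal scores converge jointly in law. By uniform integrability, the correlations of the scores converge too.

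\medskip\noindent\textbf{Proof of (i).}
We use the classical pairwise independent signs. Let $p=2^\ell$ and index the curves by $j\in\mathbb F_2^\ell$. Set $\xi_j=\sigma(-1)^{j\cdot Y}$, where $Y$ is uniform on $\mathbb F_2^\ell$ and $\sigma$ is an independent random sign. The product $\xi_j\xi_k$ depends only on $s=j+k\ne0$, and products with different $s$ are orthonormal. This divides the hypotheses into $p-1$ classes of size $p/2$.

For a small constant $\beta>0$, take $\omega_{j1}\in(1-2\beta,1-\beta)$ and $\omega_{jm}\in(0,\beta2^{-m})$ for $m\ge2$. Then $\lambda_{q1}=1$. By the central limit theorem, the $T_q$ converge jointly to $g_s^2+W_q$, where $s$ is the class of $q$ and all the $g_s$ and $W_q$ are independent. Each $W_q$ is a weighted sum of independent $\chi_1^2$ variables. Its weights are at most $1-\beta$, have sum at most $3$, and lie within $O(\beta)$ of $(1,1,1,0,\dots)$ in $\ell_1$.

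Scores in different classes have limiting correlation zero. Within a class, the limiting correlation tends, uniformly as $\beta\to0$, to $\Var\{\E(\zeta\mid g_0)\}$, where $\zeta$ is the normal score of $g_0^2+\dots+g_3^2$. The four variables $\E(\zeta\mid g_i)$ have equal variance and are projections of $\zeta$ onto orthogonal subspaces. So this variance is at most $1/4$, as in Dembo et al.\ (2001). For a small fixed $\beta$ and large $n(p)$, Condition~\ref{c:dep} therefore holds with $c=0.3$, $\gamma=1$ and $\nu=0.52<7/13$, because $D\le p/2$.

Let $h(u)=\P(g^2\ge u)$. Since $1/h(u)\lesssim e^{(1+\beta)u/2}$ for $u\ge0$, we have $\E\{1/h(W_q)\}\le K$ for a constant $K\ge1$ depending only on $\beta$. By \eqref{eq:lc} below,
\[
\P(g^2+W_q\ge u)=\E h(u-W_q)\le Kh(u).
\]
Each eigenvalue of $\widehat\Gamma_q$ is consistent, and so is the trace, so $\sum_r|\hat\lambda_{qr}-\lambda_{qr}|\to0$ in probability. Hence the p-values converge jointly in law, and their limits in class $s$ are at most $Kh(g_s^2)$.

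The $p-1$ variables $h(g_s^2)$ are independent and uniform. Put $x=\alpha/(p-1)$. With probability at least $1-e^{-\alpha/K}-o(1)$, some class has all its p-values below $x$. In that case $Qx=\alpha p/2\le\alpha R(x)$. For large $p$ we have $x\in[x_*,1/2]$, so $\hat x\ge x$ and $\FDP=1$. \hfill$\Box$

\medskip\noindent\textbf{Proof of (ii).}
Put $M=(\log n)^{1/2}$, $\pi_n=1/(nM)$ and $d=\pi_nM^2/(1-\pi_n)\sim M/n$. Let $(\xi_1,\xi_2)$ be an independent random sign times
\[
(1,d),\quad(d,1)\quad\text{or}\quad(M,-M),\qquad\text{with probabilities }\ \frac{1-\pi_n}2,\ \frac{1-\pi_n}2,\ \pi_n .
\]
Then $\E(\xi_1\xi_2)=0$ and, for $j=1,2$, we have $\E\exp(\xi_j^2)\le e+1$ and $\E\xi_j^2\to1/2$. Take $\omega_{jm}\in(0,n^{-4}2^{-m})$ for $j=1,2$. For $j\ge3$, let the $\xi_j$ be further independent signs and let $\omega_{jm}$ not depend on $n$.

With probability tending to one, the third case occurs for no subject, so that $\xi_{i1}\xi_{i2}=d$ and $|\xi_{ij}|\le1$ for all $i,j$. For $q=(1,2)$ it follows that
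\[
n(\|\widehat\Sigma_q\|-d)=-n\bar\xi_1\bar\xi_2+o_{\rm p}(1),\qquad
\mathrm{tr}\,\widehat\Gamma_q=\frac1n\sum_i\|\hat z_{iq}\|^2=O_{\rm p}(1/n).
\]
Thus $T_q=\{1+o_{\rm p}(1)\}M^2/n$, and Markov's inequality gives $\pv_q\le\mathrm{tr}\,\widehat\Gamma_q/T_q\to0$ in probability. Since $\hat x\ge x_0$ and $p$ is fixed, $\P(\FDP=1)\to1$.

Finally, $\xi_1$, $\xi_2$ and the coordinates of the remaining $z_{1q'}$ are mutually uncorrelated. By the Lindeberg--Feller theorem, $n(\|\widehat\Sigma_q\|-d)$ and the remaining $T_{q'}$ converge jointly to independent continuous variables. The first is an increasing function of $T_q$, so the scores converge to independent normals. Condition~\ref{c:dep} and \eqref{eq:joint} therefore hold once $n(p)$ is large enough. \hfill$\Box$

\section{Additional technical proofs}\label{sec:B}

\subsection{Two elementary inequalities}

Let $h(u)=\P(g^2\ge u)$. For $u\ge0$,
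\[
h(u)=\int_0^\infty\{2\pi(u+s)\}^{-1/2}e^{-(u+s)/2}\,{\rm d}s .
\]
The integrand is log-convex in $u$, and hence so is $h$ on $[0,\infty)$, by H\"older's inequality. Since $h(0)=1$,
\begin{equation}\label{eq:lc}
h(u+u')\ge h(u)h(u'),\qquad h(\theta u)\le h(u)^\theta\qquad(u,u'\ge0,\ 0\le\theta\le1).
\end{equation}
The first inequality extends to $u<0$, where $h(u)=1$.

Next, let $w$ be a centered random element of a separable Hilbert space with $\E\|w\|^2\le V$ and $\E\exp\langle f,w\rangle\le\exp(K\E\langle f,w\rangle^2)$ for all $f$. Each standardized principal component $\xi$ of $w$ satisfies $\E e^{\xi^2/(8K)}=\E e^{g\xi/(2\sqrt K)}\le\E e^{g^2/4}=\sqrt2$. The ratio $\|w\|^2/\E\|w\|^2$ is a convex combination of the $\xi^2$, so Jensen's inequality gives
\begin{equation}\label{eq:exp}
\E\exp\{\|w\|^2/(8KV)\}\le\sqrt2 .
\end{equation}
This applies to $Z_{1j}$, and with $K=1/2$ to any centered Gaussian element. As $2\|z_{1q}\|\le\|Z_{1j}\|^2+\|Z_{1k}\|^2$, we obtain
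\begin{equation}\label{eq:mom}
\E e^{\|Z_{1j}\|^2/C}+\E e^{\|z_{1q}\|/C}+\E e^{\|G_q\|^2/C}\le C .
\end{equation}

\subsection{Proof of Lemma \ref{l:pair}}

Put $\theta=1/(1+\rho)$. The covariance matrix has largest eigenvalue $1+\rho$, so the density at $(s,s')$ is at most $(2\pi)^{-1}(1-\rho^2)^{-1/2}e^{-\theta(s^2+s'^2)/2}$. Integration bounds the probability by $\{(1+\rho)/(1-\rho)\}^{1/2}\bar\Phi(\theta^{1/2}t)^2$. For $t\ge0$, \eqref{eq:lc} gives $\bar\Phi(\theta^{1/2}t)=h(\theta t^2)/2\le h(t^2)^\theta/2\le\bar\Phi(t)^\theta$. For $t<0$, we have $\bar\Phi(\theta^{1/2}t)\le\bar\Phi(t)\le\bar\Phi(t)^\theta$. \hfill$\Box$

\subsection{Proof of Lemma \ref{l:shift}}

For $t\le0$ both sides equal one. For $t>\delta^{-1/2}$, \eqref{eq:mom} gives $L_q(t-\delta)\lesssim e^{-1/(C\delta)}$. Otherwise $t'=\max(t-\delta,0)$ satisfies $t^2-t'^2\le2\delta^{1/2}$. Condition on $W=\sum_{r\ge2}\lambda_{qr}g_r^2$ and apply \eqref{eq:lc}:
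\[
L_q(t)=\E h\Big(\frac{t^2-W}{\lambda_{q1}}\Big)\ge h\Big(\frac{2\delta^{1/2}}{\lambda_{q1}}\Big)\,\E h\Big(\frac{t'^2-W}{\lambda_{q1}}\Big)\ge(1-C\delta^{1/4})L_q(t-\delta).
\]
The last step uses $h(u)\ge1-u^{1/2}$ and Condition~\ref{c:eig}(ii). \hfill$\Box$

\subsection{Proof of Lemma \ref{l:lind}}

Let $\psi(s)=1/(1+e^{-s})$. For $u=(u_q)_{q\in J}$ in the product Hilbert space, define
\[
f(u)=\prod_{q\in J}\psi\Big(\frac{(\delta^2+\|u_q\|^2)^{1/2}-t_q+\delta}{\delta^2}\Big)\in(0,1).
\]
If all $\|u_q\|\ge t_q$, then $f(u)\ge(1+e^{-1/\delta})^{-2}$. If some $\|u_q\|<t_q-3\delta$, then $f(u)\le e^{-1/\delta}$. With $S=(S_q)_{q\in J}$ and $G=(G_q)_{q\in J}$, both assertions therefore follow from
\begin{equation}\label{eq:ratio}
\E f(S)=\{1+O(\delta)\}\,\E f(G).
\end{equation}

Let $k\in\{1,2,3\}$. The identity $\psi'=\psi(1-\psi)$ gives $|\psi^{(k)}|\le\psi$, and the $k$th derivative of $(\delta^2+\|u_q\|^2)^{1/2}$ has multilinear operator norm $O(\delta^{1-k})$. Hence $f^{(k)}(u)$ has operator norm at most $C\delta^{-2k}f(u)$. In particular, $\log f$ is $C\delta^{-2}$-Lipschitz.

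Let $w$ be either $(z_{1q})_{q\in J}$ or $G$. Since $\E w=0$, Taylor's formula gives
\begin{align*}
\Big|\E f(u+n^{-1/2}w)-f(u)-\frac{\E f''(u)[w,w]}{2n}\Big|
&\lesssim\delta^{-6}n^{-3/2}f(u)\,\E\big(\|w\|^3e^{C\delta^{-2}n^{-1/2}\|w\|}\big)\\
&\lesssim\delta^{-6}n^{-3/2}f(u),
\end{align*}
by \eqref{eq:mom} and $\delta^{-2}n^{-1/2}\to0$. The second-order term is the same for both choices of $w$. Moreover,
\[
\E f(u+n^{-1/2}w)\ge f(u)\,\E e^{-C\delta^{-2}n^{-1/2}\|w\|}\ge f(u)/2 .
\]
So the two values of $\E f(u+n^{-1/2}w)$ have ratio $1+O(\delta^{-6}n^{-3/2})$, uniformly in $u$. Replace the $n$ summands of $S$ one at a time by independent copies of $n^{-1/2}G$, conditioning each time on the sum $u$ of the others. The ratios multiply to $1+O(\delta^{-6}n^{-1/2})$. This proves \eqref{eq:ratio}, since $b\le1/14$. \hfill$\Box$

\subsection{Proof of Lemma \ref{l:est}}

For i.i.d.\ centered elements $w_i$ of a separable Hilbert space and $m\ge2$, the Marcinkiewicz--Zygmund inequality gives $\E\|n^{-1/2}\sum_iw_i\|^m\le C_m\E\|w_1\|^m$; see Ledoux and Talagrand (1991). By \eqref{eq:mom}, it applies for every $m$ to $Z_{ij}$, $z_{iq}$ and $z_{iq}\otimes z_{iq}-\Gamma_q$. We also have
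\[
n^{1/2}\widehat\Sigma_q=\frac n{n-1}\big(S_q-n^{1/2}\bar Z_j\otimes\bar Z_k\big),\qquad
\hat z_{iq}-z_{iq}=\bar Z_j\otimes\bar Z_k-Z_{ij}\otimes\bar Z_k-\bar Z_j\otimes Z_{ik}-\widehat\Sigma_q .
\]
By H\"older's inequality, $\|n^{1/2}\widehat\Sigma_q-S_q\|$, $\|\hat z_{iq}-z_{iq}\|$ and hence $\Delta_q=\|\widehat\Gamma_q-\Gamma_q\|$ have $m$th moments $O(n^{-m/2})$. Markov's inequality with $m>12\kappa$ and a union bound give
\[
\max_q\big(\|n^{1/2}\widehat\Sigma_q-S_q\|+\Delta_q\big)=O_{\rm p}(n^{-1/3}).
\]
By bilinearity and Condition~\ref{c:err}, $\max_qn^{1/2}\|\widetilde\Sigma_q-\widehat\Sigma_q\|=O_{\rm p}(n^{-a})$.

Fix $\theta\in(1/\eta,1)$ and put $d_{qr}=\max(\lambda_{qr}-\hat\lambda_{qr},0)$. Weyl's inequality $|\hat\lambda_{qr}-\lambda_{qr}|\le\Delta_q$ and Condition~\ref{c:eig}(i) give
\[
\sum_rd_{qr}\le\sum_r\min(\lambda_{qr},\Delta_q)\le\Delta_q^{1-\theta}\sum_r\lambda_{qr}^\theta\lesssim\Delta_q^{1-\theta}.
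\]
For small enough $b$, the event
\[
\cE=\Big\{\big|T_q^{1/2}-\|S_q\|\big|\le\delta\ \text{ and }\ \sum_rd_{qr}\le\delta^3\ \text{ for all }q\in\cH_0\Big\}
\]
therefore has probability tending to one. Note that
\[
\Big(\sum_r\lambda_{qr}g_r^2\Big)^{1/2}\le\Big(\sum_r\hat\lambda_{qr}g_r^2\Big)^{1/2}+\Big(\sum_rd_{qr}g_r^2\Big)^{1/2}.
\]
On $\cE$, it follows from \eqref{eq:exp} with $K=1/2$ and $V=\delta^3$ that
\[
L_q(T_q^{1/2}+\delta)\le\pv_q+\P\Big(\sum_rd_{qr}g_r^2>\delta^2\ \Big|\ \text{data}\Big)\le\pv_q+\sqrt2\,e^{-1/(4\delta)} .
\]
Lemma~\ref{l:shift} removes the shift by $\delta$. \hfill$\Box$

\begin{remark}\rm
Suppose that $\widehat\Gamma_q$ is computed from the $\widehat X_{ij}$. We have
\[
\sum_i\|e_{ij}-\bar e_j\|^4\le\sum_{i,i'}\langle e_{ij}-\bar e_j,e_{i'j}-\bar e_j\rangle^2=(n-1)^2\|\widehat\Sigma^{ee}_{jj}\|^2,
\]
so $\max_jn^{-1}\sum_i\|e_{ij}-\bar e_j\|^4=O_{\rm p}(n^{-2a})$. The moment argument above gives $\max_jn^{-1}\sum_i\|X_{ij}-\bar X_j\|^4=O_{\rm p}(1)$. By the Cauchy--Schwarz inequality, $\max_q\Delta_q$ changes by $O_{\rm p}(n^{-a/2})$. Lemma~\ref{l:est} and both theorems thus remain valid, with a smaller $b$ if necessary.
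\end{remark}

\section*{References}
\begin{description}
\item Barlow, R. E. and Proschan, F. (1975). \textit{Statistical Theory of Reliability and Life Testing}, Holt, Rinehart and Winston.
\item Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing, \textit{J. R. Stat. Soc. B} \textbf{57}: 289--300.
\item Bentkus, V. (1987). On large deviations in Banach spaces, \textit{Theory Probab. Appl.} \textbf{31}: 627--632.
\item Berman, S. M. (1962). A law of large numbers for the maximum in a stationary Gaussian sequence, \textit{Ann. Math. Statist.} \textbf{33}: 93--97.
\item Cai, T. T. and Liu, W. (2016). Large-scale multiple testing of correlations, \textit{J. Amer. Statist. Assoc.} \textbf{111}: 229--240.
\item Chang, J., He, J., Kang, J. and Wu, M. (2023). Statistical inferences for complex dependence of multimodal imaging data, \textit{arXiv:2303.03582}.
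\item Dembo, A., Kagan, A. and Shepp, L. A. (2001). Remarks on the maximum correlation coefficient, \textit{Bernoulli} \textbf{7}: 343--350.
\item Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests, \textit{arXiv:2607.12208}.
\item Eichelsbacher, P. and L\"owe, M. (2017). Lindeberg's method for moderate deviations and random summation, \textit{arXiv:1705.03837}.
\item Fang, Q., Jiang, Q. and Qiao, X. (2024). Large-scale multiple testing of cross-covariance functions with applications to functional network models, \textit{arXiv:2407.19399}.
\item Janson, S. (1997). \textit{Gaussian Hilbert Spaces}, Cambridge University Press.
\item Kuchibhotla, A. K., Mukherjee, S. and Banerjee, D. (2021). High-dimensional CLT: improvements, non-uniform extensions and large deviations, \textit{Bernoulli} \textbf{27}: 192--217.
\item Ledoux, M. and Talagrand, M. (1991). \textit{Probability in Banach Spaces}, Springer.
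\item Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR?, \textit{arXiv:2607.14812}.
\item Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung, \textit{Math. Z.} \textbf{15}: 211--225.
\item Liu, W. (2013). Gaussian graphical model estimation with false discovery rate control, \textit{Ann. Statist.} \textbf{41}: 2948--2978.
\item Nelson, E. (1973). The free Markoff field, \textit{J. Funct. Anal.} \textbf{12}: 211--227.
\item Shang, Z. and Guo, W. (2026). A dimension-free bound on the FDR of the Benjamini--Hochberg procedure under slowly decaying Gaussian correlations, \textit{arXiv:2611.32898}.
\item Zaitsev, A. Y. (1987). On the Gaussian approximation of convolutions under multidimensional analogues of S. N. Bernstein's inequality conditions, \textit{Probab. Theory Related Fields} \textbf{74}: 535--566.
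\end{description}

\end{document}
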